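\documentclass[12pt,a4paper,fleqn,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage[margin=20mm]{geometry}

\newcommand{\mh}{\ensuremath{\mathfrak h}}
\newcommand{\ms}{\ensuremath{\mathfrak s}}
\newcommand{\md}{\ensuremath{\mathfrak d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Pol}{\mathcal P}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{How many entries of a moment sequence can be changed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moment problems $\cdot$ Index of determinacy $\cdot$ Rigidity}
\subjclass[2020]{44A60 $\cdot$ 30E05 $\cdot$ 42C05}

\begin{abstract}
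We find all directions in which finitely many entries of a determinate Hamburger or Stieltjes
moment sequence can be moved. The least number of entries in a nontrivial change is the index of
determinacy plus one, and in the Stieltjes case their positions may be prescribed. A change on a
given set of positive positions, possible with both signs, forces indeterminacy if and only if
this set is finite. Indeterminate sequences allow simultaneous small changes of all entries, with
the optimal universal growth $R^nn!$ in the Hamburger case and $R^n(2n)!$ in the Stieltjes case.
\end{abstract}

\maketitle

\section{Brief introduction}

Positivity of the Hankel forms ties the entries of a moment sequence together, so it may be
impossible to move some of them while keeping the others. Dyachenko~\cite{Dy} related this rigidity to
determinacy. By his main result~\cite[Theorems~10 and~11]{Dy}, an indeterminate sequence survives
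all small changes of finitely many entries; conversely, a sequence is indeterminate once a single
entry can be moved both up and down (the zeroth entry excepted). He also showed that a
determinate sequence has a finite index of determinacy exactly when a long enough initial block
of it can be altered nontrivially. He left open when a single moment of such a sequence can be
changed.

Our first goal is to settle the determinate case for entries in arbitrary positions. We give a
criterion for a finite change to be possible, and deduce a new description of the index:
\emph{the least number of moments in which another probability measure can differ from a
determinate one is its index of determinacy plus one.} The question about a single moment is
answered as a special case.

The second goal is to find how far the two halves of Dyachenko's main result extend. In the
converse half, the single entry can be replaced by any one direction involving finitely many
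entries. In view of M\"untz's theorem, one might expect that infinite sets of positions with
$\sum1/n<\infty$ are allowed as well. We show that no infinite set is allowed, however sparse.
The direct half does extend to infinitely many entries, and we find the optimal growth of the
changes.

\section{Definitions and basic facts}\label{sec:def}

All polynomials are real, and $\Pol_m$ is the space of those of degree at most~$m$. By $[x^n]g$ we
denote the $n$th Taylor coefficient of~$g$, and by $\ord g$ the order of its zero at the origin.

Let $\mh=(c_n)_{n=0}^\infty$ be the moments of a positive measure~$\mu$ on~$\R$, and put
$L(p)=\int p\,d\mu$. A \emph{variation} is a real sequence $\md=(d_n)_{n=0}^\infty$; it defines the
functional $D(g)=\sum_n d_n[x^n]g$. We call it \emph{finite} if it has finitely many nonzero
entries, \emph{trivial} if $d_n=0$ for all $n\ge1$, and \emph{admissible} if $\mh+\md$ is a moment
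sequence of the same type. By Hamburger's theorem, $\md$ is admissible if and only if
$(L+D)(p^2)\ge0$ for all polynomials~$p$.

We use the following classical facts, see~\cite[Ch.~2--3]{Akh}. For~(A) see
also~\cite[Theorem~3]{Simon}, and for~(C) see~\cite[Lemma~A]{BD1}.
\begin{enumerate}
\item[(A)] The sequence \mh\ is indeterminate if and only if there is a constant~$C$ such that
$p(0)^2+p'(0)^2\le CL(p^2)$ for all polynomials~$p$.
\item[(B)] (M.~Riesz) If \mh\ is indeterminate, then for each $\eta>0$ there is $C_\eta$ such that
$|p(z)|^2\le C_\eta e^{\eta|z|}L(p^2)$ for all polynomials~$p$ and all $z\in\mathbb C$.
\item[(C)] (M.~Riesz) If $\mu$ is determinate, then polynomials are dense in $L^2((1+x^2)\mu)$.
\item[(D)] Let $\nu$ be N-extremal, that is, indeterminate with polynomials dense in $L^2(\nu)$.
Then $\supp\nu$ is an infinite discrete set. Let $a\in\supp\nu$ and
$K_j(z)=\sum_{k\le j}P_k(z)P_k(a)$, where $P_k$ are the orthonormal polynomials of~$\nu$. The
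polynomials $(z-a)K_j(z)$ have only real simple zeros. They converge locally uniformly to an
entire function of minimal exponential type whose zeros are simple and form the set $\supp\nu$.
\end{enumerate}
We also need an elementary fact on quadratic forms in finitely many variables.
\begin{enumerate}
\item[(E)] If $A$ is positive semidefinite and $B$ is positive definite on $\ker A$, then $A+tB$ is
positive definite for all small $t>0$.
\end{enumerate}

For a determinate~$\mu$, put
\[
\kappa=\ind_0(\mh)=\sup\{n\ge0: x^{2n}\mu\text{ is determinate}\}.
\]
Then $x^{2n}\mu$ is determinate for all $n\le\kappa$, see~\cite[Lemma~1]{Dy}. Let $\chi=1$ if $\mu$
has an atom at the origin, and $\chi=0$ otherwise. We call
\[
r=\kappa-\chi\in\{0,1,\dots,\infty\}
\]
the \emph{index} of~\mh. This is the index $\ind\mu$ of Berg and Dur\'an~\cite{BD1,BD2}, that is,
the index of determinacy at the points outside the support.

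If $r<\infty$, then $\mu$ is discrete, and there is a real entire function~$F$ of minimal
exponential type whose zeros are simple and form the set $\supp\mu$. Its construction is recalled
in Lemma~\ref{lm:kernel}. A zero-free function of minimal type is constant, so $F$ is unique up to
a real factor. We write
\[
F(z)^2=\sum_{n\ge0}f_nz^n,\qquad f_n=0\quad\text{for }n<0.
\]

A sequence $\ms=(s_n)_{n=0}^\infty$ is a Stieltjes moment sequence if and only if
$(s_0,0,s_1,0,\dots)$ is a Hamburger moment sequence, and the two are determinate or indeterminate
together~\cite{Chihara}. We give a determinate~\ms\ the numbers $\kappa$, $\chi$ and~$r$ of this
symmetric sequence. Its $\kappa$ is then the index $\ind(\ms)$ used in~\cite{Dy}.

\section{Changing finitely many entries of a determinate sequence}

\begin{theorem}\label{th:crit}
Let \mh\ be a determinate Hamburger moment sequence of index~$r$, and let \md\ be a finite
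nontrivial variation. Then $t\md$ is admissible for some $t>0$ if and only if $r<\infty$ and the
matrix
\begin{equation}\label{eq:matrix}
\big(D(x^{i+j}F^2)\big)_{i,j=0}^r=\Big(\sum_n d_nf_{n-i-j}\Big)_{i,j=0}^r
\end{equation}
is positive definite. In this case, the real numbers~$t$ for which $t\md$ is admissible form a
segment $[0,t_*]$ with $0<t_*<\infty$, and $\mh+t\md$ is indeterminate precisely for $0<t<t_*$.
\end{theorem}

The same theorem covers Stieltjes sequences through their symmetric counterparts. Note that the
size of the matrix~\eqref{eq:matrix} does not depend on how many entries are changed, or where.

By~\cite[Theorem~4]{Dy}, a nontrivial admissible variation cannot be confined to the
first~$2\kappa$ entries. This puts no restriction on changes of later entries. The next theorem
applies to all positions.

\begin{theorem}\label{th:count}
\begin{enumerate}
\item[\textup{(a)}] Let \mh\ be a determinate Hamburger moment sequence of index~$r$. Every
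nontrivial admissible variation has at least $r+1$ nonzero entries. If $r<\infty$, there are
admissible variations with exactly $r+1$ nonzero entries, all of them beyond any given position.
\item[\textup{(b)}] Let \ms\ be a determinate Stieltjes moment sequence of index~$r$, and let
$S\subset\{1,2,\dots\}$ be finite. Then \ms\ has a nonzero admissible variation supported in~$S$
if and only if $|S|\ge r+1$.
\end{enumerate}
\end{theorem}

See Section~\ref{sec:proofs1} for the proofs. Part~(b) has no Hamburger analogue. For a
symmetric~\mh\ the function $F^2$ is even, so a finite variation supported on odd positions has
$D(F^2)=0$ and is admissible only if it is zero.

The two theorems answer the question raised at the end of~\cite[Section~4]{Dy}.

\begin{corollary}\label{cr:single}
Let $m\ge1$. The entry $c_m$ of a determinate Hamburger moment sequence can be changed, with all
other entries fixed, if and only if $r=0$ and $f_m\ne0$. The change must have the sign of~$f_m$.
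The entry $s_m$ of a determinate Stieltjes moment sequence can be changed alone if and only if
$r=0$. The change must have the sign $(-1)^{m-\chi}$.
\end{corollary}

In particular, for $r\ge1$ no moment except the zeroth can be changed alone. The illustration
which follows the question in~\cite{Dy} should therefore be read as concerning the trimmed sequence.

\section{Changing infinitely many entries}

Call a variation \md\ \emph{two-sided} if both \md\ and $-\md$ are admissible. In these terms,
\cite[Theorem~11]{Dy} says that a nonzero two-sided variation supported at a single position
$m\ge1$ forces indeterminacy. We find all sets of positions with this property.

\begin{theorem}\label{th:two}
For a set $S\subset\{1,2,\dots\}$, the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $S$ is finite;
\item[\textup{(ii)}] every Hamburger moment sequence with a nonzero two-sided variation supported
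in~$S$ is indeterminate;
\item[\textup{(iii)}] every Stieltjes moment sequence with a nonzero two-sided variation supported
in~$S$ is indeterminate.
\end{enumerate}
\end{theorem}

The example constructed in the proof also shows that, for each infinite~$S$, the monomials $x^n$
with $n\notin S$ fail to span a dense subspace of $L^1(\mu)$ for some determinate measure~$\mu$
on $[1,\infty)$.

We turn to indeterminate sequences. Berg, Chen and Ismail~\cite{BCI} characterised them by a
positive lower bound for the eigenvalues of the Hankel matrices. This already allows all
variations whose Hankel matrix has a small norm in~$\ell^2$, and so gives another proof
of~\cite[Theorem~10]{Dy}. Fact~(B) allows much larger variations, and the growth it yields is the
best possible.

\begin{theorem}\label{th:size}
For a sequence of numbers $\varepsilon_n\ge0$, the following are equivalent:
\begin{enumerate}
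\item[\textup{(i)}] for every indeterminate Hamburger moment sequence~\mh\ there is $\delta>0$ such
that all variations with $|d_n|\le\delta\varepsilon_n$, $n=0,1,\dots$, are admissible;
\item[\textup{(ii)}] $\varepsilon_n\le CR^nn!$ for some $C,R>0$ and all~$n$.
\end{enumerate}
In this case $\delta$ can be chosen so that all the resulting sequences are indeterminate. The same
holds for Stieltjes moment sequences, with $(2n)!$ in place of~$n!$.
\end{theorem}

The factorial scale also appears in the theorem of Yuditskii~\cite{Yu}, by which adding a measure
with a finite exponential moment to a measure of infinite index preserves determinacy. For an
individual sequence, Remark~\ref{rem:individual} gives the best log-convex bounds, though only up
to a factor $2(n+1)^2$. Theorems~\ref{th:two} and~\ref{th:size} are proved in
Section~\ref{sec:proofs2}.

\section{Proofs of Theorems~\ref{th:crit} and~\ref{th:count}}\label{sec:proofs1}

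For $u\in\Pol_m$, put
\[
\Sigma_m(u)=\inf\{L(p^2):p\equiv u\bmod x^{m+1}\}.
\]
This is the squared distance from $u$ to $x^{m+1}\R[x]$ in $L^2(\mu)$. Hence $\Sigma_m$ is a
positive semidefinite quadratic form on~$\Pol_m$.

\begin{lemma}\label{lm:reduce}
Let $m\ge1$, and let $d_n=0$ for $n>m$. Then \md\ is admissible if and only if the form
$\Sigma_m(u)+D(u^2)$ is positive semidefinite on~$\Pol_m$. The sequence $\mh+\md$ is an
indeterminate moment sequence if and only if this form is positive definite.
\end{lemma}

\begin{proof}
If $p\equiv u\bmod x^{m+1}$, then $D(p^2)=D(u^2)$. So the form in question is the infimum of
$(L+D)(p^2)$ over these~$p$, which proves the first assertion. It is positive definite exactly
when the coefficients $[x^j]p$, $j\le m$, are bounded by a constant multiple of $((L+D)(p^2))^{1/2}$.
Such a bound implies indeterminacy by~(A). Conversely, it follows from indeterminacy by~(B) and
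Cauchy's estimates.
\end{proof}

The next lemma is essentially a dual form of a theorem of Berg and Dur\'an~\cite{BD2}, who used
the function~$F$ to decide when a discrete differential operator sends the orthonormal polynomials
to a sequence in~$\ell^2$. We include a short proof.

\begin{lemma}\label{lm:kernel}
Let \mh\ be determinate, let $\kappa<\infty$ and $m\ge\max\{\kappa,1\}$. Then the Taylor
polynomials of order~$m$ of the functions $F,xF,\dots,x^rF$ form a basis of $\ker\Sigma_m$.
Moreover, $F$ is a locally uniform limit of polynomials with only real simple zeros.
\end{lemma}

\begin{proof}
The measure $x^{2\kappa}\mu$ is determinate. By~(C), polynomials are dense in
$L^2((1+x^2)x^{2\kappa}\mu)$, and hence in $L^2(\nu)$ for $\nu=x^{2\kappa+2}\mu$. As $\nu$ is
indeterminate, it is N-extremal. It has no atom at the origin, so its support stays away from the
origin. In the notation of~(D), put
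\[
F_j(z)=z^\chi(z-a)K_j(z),\qquad F=\lim_{j\to\infty}F_j.
\]
Then $F$ has the properties listed in Section~\ref{sec:def}. We have $\ord F=\chi$, and the zeros
of $F_j$ are real and simple for large~$j$.

The $K_j$ are the partial Fourier sums of $\mathbf 1_{\{a\}}/\nu(\{a\})$ in $L^2(\nu)$. Therefore
$\int_{x\ne a}K_j^2\,d\nu\to0$. For $w\in\Pol_r$ this gives
\[
L(F_j^2w^2)=\int_{x\ne a}K_j^2\,\frac{x^{2\chi}(x-a)^2w^2}{x^{2\kappa+2}}\,d\nu\longrightarrow0,
\]
because the fraction is bounded on $\supp\nu$. Since $\Sigma_m$ is continuous, the Taylor
polynomial of $Fw$ lies in $\ker\Sigma_m$. The functions $F,\dots,x^rF$ have the distinct orders
$\chi,\dots,\kappa$, so their Taylor polynomials are linearly independent.

Now let $u\in\ker\Sigma_m$, and take $p_j\equiv u\bmod x^{m+1}$ with $L(p_j^2)\to0$. If $\chi=1$,
then $u(0)=0$. If $\ord u>\kappa$, then $p_j=x^{\kappa+1}h_j$ with $\int h_j^2\,d\nu\to0$. By~(B)
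applied to~$\nu$, the $h_j$ tend to zero locally uniformly, so $u=0$. Thus every nonzero
$u\in\ker\Sigma_m$ satisfies
\begin{equation}\label{eq:order}
\chi\le\ord u\le\kappa,
\end{equation}
and $\dim\ker\Sigma_m\le\kappa-\chi+1=r+1$. (The kernel is nonzero by Lemma~\ref{lm:reduce}, which
confirms that $r\ge0$.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
Let $l\ge1$ be the last position with $d_l\ne0$. Suppose first that $r=\infty$, and that
$\widetilde\mu$ represents $\mh+t\md$ with $t>0$. For $2n>l$, the measures $x^{2n}\widetilde\mu$
and $x^{2n}\mu$ have the same moments and hence coincide. So $\widetilde\mu-\mu$ is concentrated at
the origin, contrary to $d_l\ne0$. This is the argument of~\cite[Theorem~4]{Dy}.

Let $r<\infty$, $m=\max\{l,\kappa\}$ and $\mathcal N=\ker\Sigma_m$. By Lemma~\ref{lm:kernel},
\eqref{eq:matrix} is the matrix of the form $D(u^2)$ on~$\mathcal N$. If it is positive definite,
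then by~(E) so is
\[
Q_t(u)=\Sigma_m(u)+tD(u^2)
\]
for small $t>0$. For these~$t$, the variation $t\md$ is admissible by Lemma~\ref{lm:reduce}.

Conversely, let $Q_t$ be positive semidefinite for some $t>0$. Then $D(u^2)\ge0$ on~$\mathcal N$.
We claim that
\begin{equation}\label{eq:claim}
u\in\mathcal N,\quad D(u^2)=0\quad\Longrightarrow\quad\ord u>l.
\end{equation}
Indeed, such a~$u$ lies in the kernels of both semidefinite forms $Q_t$ and~$\Sigma_m$. Hence
$D(uv)=0$ for all $v\in\Pol_m$. If $\ord u=j\le l$, the choice $v=x^{l-j}$ gives
$D(uv)=d_l[x^j]u\ne0$. This proves~\eqref{eq:claim}.

Suppose that $D(u^2)=0$ for some nonzero $u\in\mathcal N$. Then \eqref{eq:order}
and~\eqref{eq:claim} give $\chi\le1\le l<\kappa$. By Lemma~\ref{lm:kernel}, $\mathcal N$ contains a
polynomial $u_1$ of order exactly~$l$. Since $2l>l$, we have $D(u_1^2)=0$, which
contradicts~\eqref{eq:claim}. So \eqref{eq:matrix} is positive definite.

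Finally, the set of~$t$ for which $Q_t$ is positive semidefinite is a closed interval. It contains
no negative number, as one sees on~$\mathcal N$. It is bounded above, because
$D((1+bx^l)^2)=d_0+2bd_l$ is negative for a suitable~$b$. So it is a segment $[0,t_*]$. The form
$Q_t$ is singular at both ends, and by convexity it is positive definite between them.
Lemma~\ref{lm:reduce} completes the proof.
\end{proof}

For the lower bound in Theorem~\ref{th:count}, we count sign changes in the manner of Descartes'
rule. Given a signed measure~$\tau$, let $V(\tau)$ be the supremum of those $j\ge0$ for which there
are Borel sets $A_0<A_1<\dots<A_j$ with $\tau(A_{i-1})\tau(A_i)<0$ for $1\le i\le j$. Here $A<B$
means that $A$ lies entirely to the left of~$B$.

\begin{lemma}\label{lm:signs}
Let $\tau$ be a compactly supported signed measure on~$\R$ which is not concentrated at the
origin. If at most~$k$ of its moments of orders $0,1,\dots,M$ are nonzero, then
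$V(\tau)\ge M+1-2k$.
\end{lemma}

\begin{proof}
We use induction on~$M$. The case $M=-1$ is trivial, so let $M\ge0$.

Suppose that $\tau(\R)=0$. The function $T(x)=\tau((x,\infty))$ has compact support, is not zero
almost everywhere, and satisfies
\[
\int x^nT(x)\,dx=\frac1{n+1}\int x^{n+1}\,d\tau.
\]
By the induction hypothesis, $V(T\,dx)\ge M-2k$. If $T$ has alternating signs at points
$y_0<\dots<y_j$, then $\tau$ has alternating signs on the $j+2$ intervals
$(-\infty,y_0],(y_0,y_1],\dots,(y_j,\infty)$. Hence $V(\tau)\ge V(T\,dx)+1\ge M+1-2k$.

Suppose that $\tau(\R)\ne0$. The measure $x\tau$ is not concentrated at the origin, and at most
$k-1$ of its moments of orders $0,\dots,M-1$ are nonzero. So $V(x\tau)\ge M-2(k-1)$. Given sets
$A_0<\dots<A_j$ on which $x\tau$ alternates, shrink them so that each lies on one side of the
origin and $x\tau$ has a constant sign on each. Then the numbers $\tau(A_i)$ change sign at least
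$j-1$ times. Hence $V(\tau)\ge V(x\tau)-1\ge M+1-2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
(a) Suppose that a nontrivial admissible variation has $k$ nonzero entries, where $k$ is finite and
$1\le k\le r$. By Theorem~\ref{th:crit}, $r<\infty$ and the form $D(F^2w^2)$ is positive definite
on~$\Pol_k$. This property involves finitely many Taylor coefficients of~$F$ and is stable under
small changes of them. By Lemma~\ref{lm:kernel}, there is a polynomial~$q$ of some degree~$n$,
with real simple zeros $y_1,\dots,y_n$, such that $D(q^2w^2)$ is positive definite on~$\Pol_k$.

The form $\sum_ip(y_i)^2$ on $\Pol_{n+k}$ has the kernel $q\Pol_k$. By~(E), the form
$D(p^2)+C\sum_ip(y_i)^2$ is positive definite on $\Pol_{n+k}$ for large~$C$. Gaussian quadrature
then yields a positive measure~$\omega$ with $n+k+1$ atoms such that
\[
D(p)+C\sum_{i=1}^np(y_i)=\int p\,d\omega\qquad\text{for all }p\in\Pol_{2n+2k}.
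\]
Put $\tau=\omega-C\sum_i\delta_{y_i}$. This measure has at least $k+1\ge2$ atoms, so it is not
concentrated at the origin. Its moments of orders up to $M=2n+2k$ are $d_0,\dots,d_M$. By
Lemma~\ref{lm:signs}, $V(\tau)\ge2n+1$. But $\tau$ has at most $n$ negative atoms, so
$V(\tau)\le2n$. This contradiction proves the lower bound.

Now let $r<\infty$. For $\rho>0$, choose $n=n(\rho)$ which maximises $|f_n|\rho^n$. Since $F^2$ is
transcendental, $n\to\infty$ as $\rho\to\infty$. Also $|f_{n+i}|\le|f_n|\rho^{-i}$ for $i\ge0$.
Hence, for $w=w_0+\dots+w_kx^k$ and $\rho\to\infty$,
\begin{equation}\label{eq:top}
\frac{[x^{n+2k}]F^2w^2}{f_n}=\sum_{i,j=0}^kw_iw_j\frac{f_{n+2k-i-j}}{f_n}\longrightarrow w_k^2
\end{equation}
in the sense of quadratic forms on~$\Pol_k$.

We construct the variation in steps $k=0,\dots,r$, starting from $\md=0$. Suppose that \md\ has $k$
nonzero entries, all beyond the given position, and that $D(F^2w^2)$ is positive definite
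on~$\Pol_{k-1}$; for $k=0$ the last condition is void. By~(E), $D(F^2w^2)+Cw_k^2$ is positive
definite on~$\Pol_k$ for some $C>0$. Add the new entry $d_{n+2k}=C/f_n$ with $\rho$ large.
By~\eqref{eq:top}, the new form $D(F^2w^2)$ is positive definite on~$\Pol_k$. After the step $k=r$,
a small positive multiple of~\md\ is admissible by Theorem~\ref{th:crit}.

(b) Necessity follows from~(a) applied to the symmetric sequence. For sufficiency, we may assume
that $S=\{n_0<\dots<n_r\}$. Let $x_1,x_2,\dots$ be the positive atoms of the Stieltjes measure. The
function $z^{-\chi}F(z)$ of the symmetric sequence is even, by the uniqueness of~$F$. As a function
of~$z^2$ it has order at most~$\frac12$. Hadamard's theorem gives $\sum1/x_k<\infty$ and, after a
normalisation,
\[
F(z)^2=z^{2\chi}\prod_{k=1}^\infty\Big(1-\frac{z^2}{x_k}\Big)^2.
\]
Therefore
\begin{equation}\label{eq:esym}
f_{2n}=(-1)^{n-\chi}e_{n-\chi},\qquad f_{2n+1}=0,
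\end{equation}
where $e_n$ are the elementary symmetric functions of $1/x_1,1/x_1,1/x_2,1/x_2,\dots$, and $e_n=0$
for $n<0$.

The integers $n_i-\chi$ are distinct and nonnegative. By the dual Jacobi--Trudi
identity~\cite[Ch.~I, (3.5)]{Mac}, $\det(e_{n_i-\chi-j})_{i,j=0}^r$ is a Schur function of the
above variables. It is a nonempty sum of monomials in them~\cite[Ch.~I, (5.12)]{Mac}, and so it is
positive. Hence the system
\[
\sum_{i=0}^rd_{n_i}f_{2(n_i-j)}=\frac1{2j+1},\qquad j=0,\dots,r,
\]
has a solution. For the symmetric variation $(d_0,0,d_1,0,\dots)$, the matrix~\eqref{eq:matrix}
is then the moment matrix of the uniform distribution on $[-1,1]$. It is positive definite, and
Theorem~\ref{th:crit} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cr:single}]
Theorem~\ref{th:count} shows that $r=0$ is necessary. For $r=0$, the matrix~\eqref{eq:matrix} is
the number $d_mf_m$. In the Stieltjes case it is $d_mf_{2m}$, and the sign of $f_{2m}$ is given
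by~\eqref{eq:esym}.
\end{proof}

\section{Proofs of Theorems~\ref{th:two} and~\ref{th:size}}\label{sec:proofs2}

Given an infinite set~$S$, we shall construct a signed measure~$\tau$ whose moments vanish
outside~$S$ while $|\tau|$ is determinate. Passing to a subset of~$S$, we may assume that its
complement
\[
\{0,1,2,\dots\}\setminus S=\{0=\lambda_1<\lambda_2<\cdots\}
\]
is infinite. The only property of~$S$ that we need is
\begin{equation}\label{eq:gap}
\lambda_N-N\to\infty\quad\text{as}\quad N\to\infty.
\end{equation}

For a finite set $X=\{1=x_0<x_1<\dots<x_N\}$, let $\tau_X$ be the signed measure on~$X$ such that
\[
\tau_X(\{1\})=1\qquad\text{and}\qquad\int x^{\lambda_i}\,d\tau_X=0\quad\text{for }i=1,\dots,N.
\]
It exists and is unique, because the generalised Vandermonde matrix
$(x_j^{\lambda_i})_{i,j=1}^N$ is invertible. The first exponent not used here is $\lambda_{|X|}$.
For measures on $[1,\infty)$ we write $\|\tau\|_M=\int x^M\,d|\tau|$. These norms increase with~$M$.

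\begin{lemma}\label{lm:step}
Let $M\ge0$ be an integer, $\lambda=\lambda_{|X|}$, and let $q$ be a polynomial of degree~$n$. For
large~$R$, put $q_R(x)=(1-x/R)q(x)$. Suppose that either
\begin{enumerate}
\item[\textup{(a)}] $\lambda>M$ and $X_R=X\cup\{R\}$, or
\item[\textup{(b)}] $\lambda>M+n$ and $X_R=X\cup\{R,Re^\eta\}$, where $\eta=R^{M+1/2-\lambda}$.
\end{enumerate}
Then, as $R\to\infty$,
\[
\|\tau_{X_R}-\tau_X\|_M\to0\qquad\text{and}\qquad\int q_R^2\,d|\tau_{X_R}|\to\int q^2\,d|\tau_X|.
\]
\end{lemma}

\begin{proof}
Let $t_j$ be the mass of $\tau_{X_R}$ at~$x_j$.

(a) Write the mass at~$R$ as $\alpha R^{-\lambda}$. The equations defining $\tau_{X_R}$ are
\[
\sum_{j=1}^Nt_jx_j^{\lambda_i}+\alpha R^{\lambda_i-\lambda}=-1,\qquad i=1,\dots,N+1.
\]
Their matrix tends to an invertible block triangular matrix, and the first $N$ limiting equations
are those defining~$\tau_X$. So the $t_j$ tend to the masses of~$\tau_X$, and $\alpha=O(1)$. Both
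assertions follow from $\lambda>M$ and $q_R(R)=0$.

(b) Here $\eta\to0$. Write the part of $\tau_{X_R}$ on the new points as
\[
R^{-\lambda}\Big(\alpha\delta_R+\beta\,\frac{\delta_{Re^\eta}-\delta_R}{\eta}\Big).
\]
The defining equations become
\[
\sum_{j=1}^Nt_jx_j^{\lambda_i}
+R^{\lambda_i-\lambda}\Big(\alpha+\beta\,\frac{e^{\lambda_i\eta}-1}{\eta}\Big)=-1,
\qquad i=1,\dots,N+2.
\]
Divide the last one by $R^{\lambda_{N+2}-\lambda}$. Then the right-hand side converges, and the
matrix tends to a block triangular matrix with the invertible diagonal blocks
\[
(x_j^{\lambda_i})_{i,j=1}^N\qquad\text{and}\qquad
\begin{pmatrix}1&\lambda_{N+1}\\1&\lambda_{N+2}\end{pmatrix}.
\]
Again the $t_j$ tend to the masses of~$\tau_X$, and $\alpha,\beta=O(1)$.

The two new masses are thus $O(R^{-\lambda}/\eta)$. They contribute
$O(R^{M-\lambda}/\eta)=O(R^{-1/2})$ to the norm $\|\cdot\|_M$. Since $q_R(R)=0$ and
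$q_R(Re^\eta)=O(\eta R^n)$, their contribution to the integral of $q_R^2$ is
\[
O(\eta R^{2n-\lambda})=O(R^{2n+M+1/2-2\lambda}).
\]
This tends to zero, because $\lambda\ge M+n+1$.
\end{proof}

\begin{lemma}\label{lm:stage}
Let $\lambda_{|X|}>M$ and $\theta>0$. Then there are a finite set $Y\supset X$ in $[1,\infty)$ and a
polynomial~$q$ with $q(0)=1$ such that
\[
\|\tau_Y-\tau_X\|_M<\theta,\qquad\int q^2\,d|\tau_Y|<\theta,\qquad
|X|<\deg q\le|Y|,\qquad\lambda_{|Y|}>2\deg q.
\]
\end{lemma}

\begin{proof}
Start with $Y=X$ and $q=\prod_{y\in X}(1-x/y)$, so that $\int q^2\,d|\tau_Y|=0$. We update the
pair $(Y,q)$ by means of Lemma~\ref{lm:step}.

Steps of type~(a) preserve the equality $\deg q=|Y|$. Make at least one of them, and continue until
$\lambda_{|Y|}>M+\deg q$. This will happen by~\eqref{eq:gap}.

Then make steps of type~(b). Each of them increases $\lambda_{|Y|}$ by at least two and $\deg q$
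by one, so the condition $\lambda_{|Y|}>M+\deg q$ persists. The difference $|Y|-2\deg q$ stays
constant. By~\eqref{eq:gap}, we reach $\lambda_{|Y|}>2\deg q$ after finitely many steps.

The number of steps does not depend on the choice of the new points. Taking $R$ large enough at
each step makes both accumulated errors less than~$\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Let $S$ be finite. A nonzero variation supported in~$S$ is finite and nontrivial. By
Theorem~\ref{th:crit}, it cannot be two-sided for a determinate sequence. This gives~(ii),
and~(iii) follows by passing to the symmetric sequence.

Let $S$ be infinite. Put $X_0=\{1,2\}$ and $q_0=1$. Given $X_s$ and $q_0,\dots,q_s$, define
\[
M_s=2\deg q_s,\qquad C_s=\max_{i\le s}\,\sup_{x\ge1}\frac{q_i(x)^2}{x^{M_i}}\ge1.
\]
Let $X_{s+1}$ and $q_{s+1}$ be given by Lemma~\ref{lm:stage} for $X=X_s$, $M=M_s$ and
$\theta=2^{-s-1}/C_s$. The hypothesis $\lambda_{|X_s|}>M_s$ holds for $s=0$, and the lemma
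reproduces it at each stage. The numbers $M_s$ strictly increase.

Consequently, the measures $\tau_{X_s}$ converge in every norm $\|\cdot\|_M$ to a signed
measure~$\tau$ on $[1,\infty)$. It satisfies $\tau(\{1\})=1$ and $\int x^{\lambda_i}\,d\tau=0$ for
all~$i$. For $s\ge1$,
\[
\int q_s^2\,d|\tau|\le\int q_s^2\,d|\tau_{X_s}|
+\sum_{i\ge s}C_i\|\tau_{X_{i+1}}-\tau_{X_i}\|_{M_i}\le2^{1-s},
\]
while $q_s(0)=1$. By~(A), the measure $\mu=|\tau|$ is determinate in the sense of Hamburger, and
hence in the sense of Stieltjes.

The measures $\mu\pm\tau$ are positive and supported in $[1,\infty)$. So the moments of~$\tau$ form
a two-sided variation supported in~$S$, for both moment problems. This variation is nonzero, since
otherwise $\mu+\tau$ and $\mu-\tau$ would be distinct measures with the moments of~$\mu$. Thus
(ii) and~(iii) both fail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:size}]
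Assume~(ii), and let \mh\ be indeterminate. Apply~(B) with $\eta=1/(2eR)$, and use Cauchy's
estimate on the circle $|z|=n/\eta$. Since $n!\le n^n$, we obtain
\[
n!\,\big|[x^n]p^2\big|\le C_\eta(e\eta)^nL(p^2)=C_\eta(2R)^{-n}L(p^2),\qquad n\ge0.
\]
If $|d_n|\le\delta\varepsilon_n$ for all~$n$, then $|D(p^2)|\le2\delta CC_\eta L(p^2)$. For
small~$\delta$ this gives $(L+D)(p^2)\ge\frac12L(p^2)$. So $\mh+\md$ is a moment sequence, and it
is indeterminate by~(A).

Assume that (ii) fails. Then there are $1\le n_1<n_2<\cdots$ with
$\varepsilon_{n_k}\ge(4^kn_k)^{n_k}$. For $R_k=2^kn_k$ we have
$\varepsilon_{n_k}\ge2^kR_k^{n_k}$. Let \mh\ be the moment sequence of the even density
\[
W(x)=\frac1{1+x^2}\prod_{k=1}^\infty\Big(1+\frac{x^2}{R_k^2}\Big)^{-n_k}.
\]
Its moments are finite and satisfy $|c_j|\le\pi R_k^j$ for $j\le2n_k$. Moreover,
\[
-\int_\R\frac{\log W(x)}{1+x^2}\,dx=2\pi\log2+2\pi\sum_kn_k\log\Big(1+\frac1{R_k}\Big)<\infty.
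\]
By Krein's theorem~\cite[p.~87]{Akh}, finiteness of this integral implies that \mh\ is
indeterminate.

Suppose that (i) holds for~\mh\ with some $\delta>0$. Replace the single entry $c_n$, where
$n=n_k$, by $c_n-\delta\varepsilon_n$. If $n$ is even, positivity requires
$\delta\varepsilon_n\le c_n$. If $n$ is odd, then $c_n=0$ and positivity requires
$(\delta\varepsilon_n)^2\le c_{n-1}c_{n+1}$. In both cases $\delta\varepsilon_n\le\pi R_k^n$. Hence
$2^k\delta\le\pi$ for all~$k$, a contradiction.

For Stieltjes sequences, apply both parts to the bounds
$(\varepsilon_0,0,\varepsilon_1,0,\dots)$. The counterexample remains available because $W$ is even.
\end{proof}

\begin{remark}\label{rem:individual}
For an indeterminate Hamburger sequence, put
\[
\Omega(\rho)=\sup\{|p(z)|^2:|z|=\rho,\ L(p^2)\le1\},\qquad
\gamma_n=\sup_{\rho>0}\frac{\rho^n}{\Omega(\rho)}.
\]
Cauchy's estimates give $\gamma_n|[x^n]p^2|\le L(p^2)$. So all variations with
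$|d_n|\le\gamma_n/(2(n+1)^2)$ are admissible.

Conversely, let $(\varepsilon_n)$ be positive and log-convex, and let all variations with
$|d_n|\le\varepsilon_n$ be admissible. Then $\sum_j\varepsilon_j|[x^j]p^2|\le L(p^2)$ for all~$p$.
For $\rho=\varepsilon_{n+1}/\varepsilon_n$, the ratio $\rho^j/\varepsilon_j$ is largest at $j=n$.
It follows that $\Omega(\rho)\le\rho^n/\varepsilon_n$, and hence $\varepsilon_n\le\gamma_n$.
\end{remark}

\end{document}
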